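\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bd}{\partial}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\muD}{\mu^{\mathrm D}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Curved junctions and rough edges]
{Branched quantum wave guides with Dirichlet boundary conditions:
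curved junctions and rough edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet eigenvalues, shifted by the transversal
threshold, of open sets in $\R^d$ which shrink to a finite graph. The
edges may be curved up to the vertices and the junctions need not be
small, so the metric $\eps$-neighbourhood is included. At a resonant
junction the curvatures of the edges enter the limiting vertex
condition through an explicit Robin term. At non-resonant junctions the
limit decouples, even for infinite bending energy, as long as the
curvature satisfies a Hardy inequality with constant less than one.
This threshold is sharp. Conversely, if one shifted eigenvalue of the
$\eps$-neighbourhood of an arbitrary compact connected set is bounded
below, then the set is a finite graph whose edges have locally square
integrable curvature and Hardy constant at most one.
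\end{abstract}

\maketitle

\section{Introduction}

A particle confined by hard walls to a thin network is commonly
described by an operator on the underlying graph, a model which goes
back to~\cite{RS}. To justify it one has to find the asymptotics of the
Dirichlet eigenvalues $\lambda_k(M_\eps)$ of an open set
$M_\eps\subset\R^d$, $d\ge2$, which shrinks to a graph $M_0$. Let $F$
be the unit ball of $\R^{d-1}$, with lowest Dirichlet eigenvalue $\nu$
and normalised ground state $\phi(y)=\Phi(|y|)>0$. For tubes of radius
$\eps$ the quantities of interest are
\[
  E_k(\eps)=\lambda_k(M_\eps)-\nu/\eps^2 .
\]

Post~\cite{P} proved for plane graphs that $E_k(\eps)$ tends to the
$k$-th eigenvalue $\muD_k$ of $\bigoplus_j(-d^2/dx^2-\kappa_j^2/4)$
with Dirichlet conditions at all vertices, where $\kappa_j$ is the
curvature of the $j$-th edge. His edges are of class $C^4$ and straight
near the vertices. His vertex neighbourhoods are exactly homothetic and
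satisfy a smallness condition, which fails in general for the metric
$\eps$-neighbourhood.

Molchanov and Vainberg~\cite{MV} and Grieser~\cite{G} removed the
smallness condition for \emph{straight} edges. Finitely many $E_k$ then
tend to $-\infty$, and the limit of the others is governed by scale
invariant vertex conditions determined by the threshold resonances of
the junctions; see~\cite{Pan} for a criterion excluding such
resonances. Cacciapuoti and Exner~\cite{CE} showed for a bent strip
that perturbing a resonance produces conditions which are not scale
invariant. For a single tube, the curvature potential was derived
in~\cite{DE,BMT} for smooth curves and in~\cite{KS} for bounded
curvature. The one-dimensional operator with singular curvature is
studied in~\cite{BSB}.

Here we treat arbitrary junctions together with edges that are curved
up to the vertices, and we determine how singular the limit set may be.

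\subsubsection*{Main results}
We write $A^r=\{z:\dist(z,A)<r\}$. A finite graph $M_0\subset\R^d$
consists of finitely many edges $\gamma_j\colon[0,\ell_j]\to\R^d$,
parametrised by arc length, which are injective and disjoint except at
their end points, the vertices. We put $\kappa_j=|\gamma_j''|$ and
\[
  q_0(f)=\sum_j\int_0^{\ell_j}
     \Bigl(f_j'^2-\frac{\kappa_j^2}4f_j^2\Bigr)dx .
\]
At a vertex $v$ we measure arc length from $v$, and the two ends of a
loop count as different edges. Our standing assumption is the following.
\begin{itemize}
\item[(J)] The edges are $C^1$, and at each vertex $v$ their tangents
  $\tau_j=\gamma_j'(0)$ are distinct. For some $R$, the open set
  $M_\eps$ agrees with $M_0^\eps$ outside the balls $B(v,R\eps)$. The
  sets $X_{v,\eps}=\eps^{-1}(M_\eps-v)$ converge to a Lipschitz open
  set $X_v$, in the sense that on bounded sets
  $X_{v,\eps}\triangle X_v$ lies within $o(1)$ of $\bd X_v$.
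\end{itemize}
Outside a ball, $X_v$ consists of half-cylinders, the \emph{arms}, with
points $x\tau_j+y$, $y\perp\tau_j$, $|y|<1$. Let $N_v$ be the number of
Dirichlet eigenvalues of $X_v$ below $\nu$, and let $\cB_v$ be the
finite-dimensional space of bounded Dirichlet solutions of
$(\Delta+\nu)\psi=0$ in $X_v$. On the $j$-th arm such a solution tends
exponentially to $\psi^\infty_j\phi(y)$. The vertex is
\emph{non-resonant} if $\cB_v=0$. Put $N=\sum_vN_v$ and
$n=\sum_v\dim\cB_v$. Post's smallness condition implies $N=n=0$.

For the first theorem we assume that $\bd X_{v,\eps}$ moves with a
normal velocity $\sigma$ at $\eps=0$ (see Section~\ref{sec:prelim}).
For the metric neighbourhood $M_\eps=M_0^\eps$ this is automatic, with
\begin{equation}\label{eq:sigma}
  \sigma(x\tau_j+y)=\tfrac12x^2\,\gamma_j''(0)\cdot y
\end{equation}
on the cylindrical parts of $\bd X_v$ and $\sigma=0$ on the spherical
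part. Define a quadratic form on $\cB_v$ by
\begin{equation}\label{eq:b}
  b_v(\psi)=-\lim_{L\to\infty}\int_{\bd X_v\cap B(0,L)}
      \sigma\,|\bd_{\mathrm n}\psi|^2\,dS .
\end{equation}
Let $\cD$ be the space of pairs $(f,\psi)$ with
$f\in\bigoplus_jH^1(0,\ell_j)$ and $\psi\in\bigoplus_v\cB_v$ such that
$(f_j(v))_j=\psi_v^\infty$ at each vertex. Put
\[
  \hat q(f,\psi)=q_0(f)+\sum_vb_v(\psi_v).
\]
Let $\mu_k\in[-\infty,\infty)$ be the infimum of those $\lambda$ for
which $\hat q-\lambda\|f\|^2$ is negative definite on a
$k$-dimensional subspace of $\cD$. Finally, let $n_0$ be the dimension
of the space of $\psi\in\bigoplus_v(\cB_v\cap L^2)$ with
$b_v(\psi_v,\cdot)=0$ on $\cB_v$ for all $v$.

\begin{theorem}\label{thm:curved}
  Assume \textup{(J)}. Let the edges be $C^{1,1}$, let $\gamma_j''$
  have limits at the end points, and let the junctions have boundary
  velocities. Then $E_k(\eps)\to-\infty$ for $k\le N$, and
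  \[
    \limsup_{\eps\to0}E_{N+k}(\eps)\le\mu_k\le
    \liminf_{\eps\to0}E_{N+n_0+k}(\eps),\qquad k\ge1 .
  \]
  In particular, $E_{N+k}(\eps)\to\mu_k$ if $n_0=0$.
\end{theorem}

Suppose that $\nu$ is not an eigenvalue of any $X_v$. Then $n_0=0$, and
$b_v(\psi)=B_v\psi^\infty\cdot\psi^\infty$ for a symmetric operator
$B_v$ on $L_v=\{\psi^\infty:\psi\in\cB_v\}$. The $\mu_k$ are the
eigenvalues of $-d^2/dx^2-\kappa^2/4$ with the vertex conditions
\[
  f(v)\in L_v,\qquad f'(v)-B_vf(v)\perp L_v .
\]
For straight edges and homothetic junctions $B_v=0$, as in~\cite{MV,G}.
For the metric neighbourhood, $B_v$ is linear in the curvature vectors
at $v$.

Without resonances much rougher edges are admissible. For edges in
$H^2_\loc(0,\ell_j)$ define the \emph{Hardy constant}
\[
  \theta=\max_{\text{edge ends}}\ \lim_{\delta\to0}\
  \sup_{0\ne f\in C_c^\infty(0,\delta)}
  \frac{\int\kappa_j^2f^2/4}{\int f'^2}.
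\]
Thus $\theta=0$ if $\kappa_j\in L^2$, and $\theta=c^2$ if
$\kappa_j=c/x$. We denote by $\muD_k$ the min-max values of $q_0$ on
$\bigoplus_jC_c^\infty(0,\ell_j)$.

\begin{theorem}\label{thm:rough}
  Assume \textup{(J)}, $\gamma_j\in H^2_\loc(0,\ell_j)$ and
  $\theta<1$. Then
  \[
    \limsup_{\eps\to0}E_{N+k}(\eps)\le\muD_k\le
    \liminf_{\eps\to0}E_{N+n+k}(\eps),\qquad k\ge1 .
  \]
  In particular, $E_{N+k}(\eps)\to\muD_k$ if all vertices are
  non-resonant.
\end{theorem}

This contains the main theorem of~\cite{P}. (The regularity of
$\bd X_v$ serves only to pass from $X_{v,\eps}$ to $X_v$, and is not
needed for exactly homothetic junctions.) If $\theta>1$, all $E_k$ tend
to $-\infty$ by Lemma~\ref{lem:arc}(i) below. For $\theta=1$ the
conclusion can fail even when $q_0\ge0$; see
Section~\ref{sec:examples}.

The third theorem shows that the graph structure itself is forced by
the spectrum. A \emph{continuum} is a compact connected set.

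\begin{theorem}\label{thm:converse}
  Let $K\subset\R^d$ be a continuum with more than one point. Suppose
  that for some $k$ and $\Lambda$
  \begin{equation}\label{eq:hyp}
    \lambda_k(K^\eps)\ge\nu/\eps^2-\Lambda
    \qquad\text{for all small }\eps .
  \end{equation}
  Then $K$ is a finite graph. Its edges have finite length and belong
  to $H^2_\loc(0,\ell_j)$, and $q_0$ is bounded below on
  $\bigoplus_jC_c^\infty(0,\ell_j)$; in particular $\theta\le1$. No two
  edges which are $C^1$ up to a common vertex have the same tangent
  there.
\end{theorem}

If the vertex neighbourhoods may be chosen freely, we obtain an exact
description of the graphs for which the conclusion of Post's theorem
can hold.

\begin{corollary}\label{cor:iff}
  Let $M_0$ be a finite union of Jordan arcs meeting only at their end
  points. Consider open sets $M_\eps\supset M_0$ which agree with
  $M_0^\eps$ outside balls of radius $o(1)$ about the vertices. There
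  is such a family with $E_1(\eps)$ bounded below if and only if the
  open edges are of class $H^2_\loc$ and $q_0$ is bounded below on
  $\bigoplus_jC_c^\infty$. In that case there is one with
  $E_k(\eps)\to\muD_k$ for all $k$.
\end{corollary}

We give no rates of convergence. If $n_0>0$, we do not locate the $n_0$
exceptional eigenvalues in Theorem~\ref{thm:curved}. For the metric
neighbourhood we do not treat edges which have no tangent at a vertex.

Section~\ref{sec:prelim} collects facts on tubes and junctions. The
three theorems are proved in Sections~\ref{sec:curved},
\ref{sec:rough} and~\ref{sec:converse}. Section~\ref{sec:examples}
contains examples and the proof of the corollary.

\section{Preliminaries}\label{sec:prelim}

All functions are real. We write
\[
  q_\eps(u)=\int\bigl(|\nabla u|^2-\nu\eps^{-2}u^2\bigr),
  \qquad \fa=q_1,
\]
and use the same letter for a quadratic form and its bilinear form. The
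constants $c,C>0$ may change from line to line.

\subsubsection*{Normal coordinates}
Along an $H^2$ curve $\gamma$ choose a parallel normal frame
$P(x)\colon\R^{d-1}\to\gamma'(x)^\perp$. Then
$P'y=-(\bk\cdot y)\gamma'$, where $\bk=P^*\gamma''$ and $|\bk|=\kappa$.
The \emph{normal coordinates} $(x,y)\mapsto\gamma(x)+P(x)y$ give the
metric $h^2dx^2+dy^2$ with $h=1-\bk\cdot y$. On a tube of radius one,
\begin{equation}\label{eq:tube}
  \fa(u)=\iint h^{-1}|\bd_xu|^2\,dy\,dx
     +\int\bigl(\ft(u)-\ft_{\bk}(u)\bigr)dx ,
\end{equation}
where for $w\in H^1_0(F)$ and $\xi\in\R^{d-1}$
\[
  \ft(w)=\int_F(|\nabla w|^2-\nu w^2),\qquad
  \ft_\xi(w)=\int_F(\xi\cdot y)(|\nabla w|^2-\nu w^2).
\]
If $w^\perp$ is the component of $w$ orthogonal to $\phi$, then
$\ft(w)=\ft(w^\perp)\ge c\|w^\perp\|_{H^1}^2$. Integration by parts
gives
\begin{equation}\label{eq:t}
  \ft_\xi(\phi,w)=\tfrac12\ft\bigl((\xi\cdot y)\phi,w\bigr),\qquad
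  \ft\bigl((\xi\cdot y)\phi,(\xi'\cdot y)\phi\bigr)=\xi\cdot\xi' .
\end{equation}
In particular $\ft_\xi(\phi)=0$.

\subsubsection*{The junctions}
Enlarge $R$ so that the arms of $X_v$ have disjoint closures for
$x\ge R$, and put $L=R+4$. The \emph{core} $C_v$ is $X_v$ without the
parts $\{x\ge L\}$ of the arms. Let $\cE$ be the completion of
$C_c^\infty(X_v)$ in the norm
\[
  \|u\|_\cE^2=\|u\|^2_{H^1(C_v)}+
   \sum_j\int_L^\infty\bigl(\|\bd_xu\|_{L^2(F)}^2+\ft(u)\bigr)dx .
\]
On an arm its elements are $f(x)\phi+u^\perp$ with $f'\in L^2$ and
$u^\perp\in H^1$. Hardy's inequality gives
\begin{equation}\label{eq:hardyX}
  \int_{X_v}\frac{u^2}{1+|z|^2}\le C\|u\|_\cE^2 .
\end{equation}
We have $\fa(u)=\|u\|_\cE^2-(1+\nu)\|u\|_{L^2(C_v)}^2$, and the last
term is a compact form on $\cE$. Diagonalising it gives
\[
  \cE=\cE_-\oplus\cB_v\oplus\cE_+ ,
\]
where $\fa$ is negative on $\cE_-$, has kernel $\cB_v$ (separate
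variables on the arms), and is coercive on $\cE_+$. By the min-max
principle $\dim\cE_-=N_v$. The decomposition is also orthogonal in
$L^2(C_v)$. We fix a norm $|\psi|$ on $\bigoplus_v\cB_v$.

\begin{lemma}\label{lem:coercive}
  Cut the arms of $X_v$ at sufficiently large lengths. Let $w$ be an
  $H^1$ function on the truncated set which vanishes on $\bd X_v$ and
  is orthogonal to $\cE_-\oplus\cB_v$ in $L^2(C_v)$. Then
  $\fa(w)\ge c\|w\|_\cE^2$, where both sides are taken over the
  truncated set and $c$ does not depend on the lengths.
\end{lemma}
\begin{proof}
  Let $l$ be the shortest length. Cut off $w^\perp$ over the second
  half of each arm and continue the coefficient of $\phi$ by a
  constant. This gives an element of $\cE_+$ and changes $\fa$ by at
  most $Cl^{-1}\|w\|_\cE^2$ from above. Hence
  $\fa(w)\ge c\|w\|^2_{L^2(C_v)}-Cl^{-1}\|w\|_\cE^2$. Take a convex
  combination with
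  $\fa(w)=\|w\|_\cE^2-(1+\nu)\|w\|^2_{L^2(C_v)}$.
\end{proof}

\subsubsection*{Boundary velocity}
Let $d_v$ be the signed distance to $\bd X_v$, negative inside. We say
that the junction has \emph{boundary velocity} $\sigma$ if the
following holds. The boundary $\bd X_v$ is $C^1$ outside a closed set
of surface measure zero. On bounded sets, $X_{v,\eps}\triangle X_v$
lies within $O(\eps)$ of $\bd X_v$. For almost every $z_0\in\bd X_v$
and every $\eta>0$ there is a neighbourhood of $z_0$ in which, for
small $\eps$,
\[
  \{d_v<\eps(\sigma(z_0)-\eta)\}\subset X_{v,\eps}\subset
  \{d_v<\eps(\sigma(z_0)+\eta)\}.
\]

For the metric neighbourhood, $X_v$ is the $1$-neighbourhood of the
tangent rays. It is star-shaped with respect to each point of the unit
ball, hence Lipschitz, and (J) holds. Outside a closed null set, a
boundary point lies on exactly one cylinder or on the unit sphere. So
the expansion
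$\eps^{-1}(\gamma_j(\eps x)-v)=x\tau_j+\frac12\eps x^2\gamma_j''(0)
+o(\eps)$ gives~\eqref{eq:sigma}. For a general junction,
\eqref{eq:sigma} still holds on the arms for $x>R$.

We use one fact on Lipschitz domains~\cite{JK}: if $\psi\in H^1_\loc$
vanishes on the boundary and $\Delta\psi\in L^2_\loc$, then
$\bd_{\mathrm n}\psi\in L^2_\loc$ on the boundary and Rellich's
identity holds. For $\psi\in\cB_v$ it concerns the divergence-free
tensor
\[
  S=(|\nabla\psi|^2-\nu\psi^2)I-2\nabla\psi\otimes\nabla\psi ,
\]
and states that the divergence theorem applies to $SW$ for smooth
vector fields $W$, with
$S\mathrm n=-|\bd_{\mathrm n}\psi|^2\mathrm n$ on $\bd X_v$. The limit
in~\eqref{eq:b} exists because \eqref{eq:sigma} is odd in $y$.

\section{Convergence of the eigenvalues: curved junctions}
\label{sec:curved}

In this section we prove Theorem~\ref{thm:curved}. We rescale by
$\eps^{-1}$. On bounded parts of the $j$-th arm, the rescaled normal
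coordinates have the form $z\mapsto z+Z_\eps(z)$, and
\[
  \eps^{-1}Z_\eps\to W=\tfrac12x^2\gamma_j''(0)
      -x\,(\gamma_j''(0)\cdot y)\,\tau_j\qquad\text{in }W^{1,\infty}.
\]
Let $Y_\eps$ be the flat manifold obtained by joining the cores by the
cylinders $[L,\ell_j/\eps-L]\times F$.

\begin{lemma}\label{lem:sandwich}
  For each $\eta>0$ there are open sets
  $M_\eps^-\subset M_\eps\subset M_\eps^+$ and bi-Lipschitz maps
  $Y_\eps\to\eps^{-1}M_\eps^\pm$ with the following properties. On the
  cylinders they are the rescaled normal coordinates. On $C_v$ they
  equal $v/\eps+z+\eps W^\pm(z)+o(\eps)$ in $W^{1,\infty}$. Here
  $W^\pm$ is a smooth vector field, equal to $W$ for $x\ge L$, and
  \[
    \int_{\bd X_v}|W^\pm\cdot\mathrm n-\sigma|\,
    |\bd_{\mathrm n}\psi|^2\le\eta|\psi|^2,\qquad\psi\in\cB_v .
  \]
\end{lemma}
\begin{proof}
  Let $\chi$ be a smooth cut-off supported near the arms in
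  $\{x>R+1\}$ and equal to one near their parts $\{x\ge R+2\}$. Put
  $\Theta_\eps=\mathrm{id}+\chi Z_\eps$. The set
  $\tilde X_\eps=\Theta_\eps^{-1}X_{v,\eps}$ has boundary velocity
  $\tilde\sigma=\sigma-\chi W\cdot\mathrm n$, and agrees with $X_v$ on
  bounded parts of $\{x>R+2\}$.

  Since $X_v$ is Lipschitz, there is a smooth vector field $V$ which is
  uniformly transversal to $\bd X_v$ and points outwards. Let $t(z)$ be
  the signed time its flow needs from $\bd X_v$ to $z$. For
  $z_0\in\bd X_v$ put
  \[
    s^*(z_0)=\limsup\{t(z)/\eps:\ \eps\to0,\ z\to z_0,\
    z\in\tilde X_\eps\}.
  \]
  This function is bounded and upper semicontinuous. It equals
  $\tilde\sigma/(V\cdot\mathrm n)$ almost everywhere, and it vanishes
  for $x>R+2$. Approximating it from above, we find a smooth $s$ which
  exceeds $s^*$ for $x\le R+3$, is non-negative for $x\ge R+2$,
  vanishes near $\{x\ge L\}$, and satisfies
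  \[
    \int_{\bd X_v}|sV\cdot\mathrm n-\tilde\sigma|\,
    |\bd_{\mathrm n}\psi|^2\le\eta|\psi|^2 .
  \]
  Let $\Xi_\eps(z)$ be the flow of $V$ from $z$ for the time
  $\eps s(z)$. Points $z_\eps\in\tilde X_\eps\setminus\Xi_\eps(X_v)$
  would accumulate at some $z_0\in\bd X_v$ with $x\le R+3$ and
  $s^*(z_0)\ge s(z_0)$. So there are none for small $\eps$. The map
  $\Theta_\eps\circ\Xi_\eps$ defines $M_\eps^+$, with $W^+=\chi W+sV$.
  The set $M_\eps^-$ is obtained in the same way from the complements.
\end{proof}

Fix one of the two comparison families. Let $\fa_\eps$ and
$\|\cdot\|_\eps$ be the pull-backs of $\fa$ and of the $L^2$ norm to
$Y_\eps$. The shifted eigenvalues of $M^\pm_\eps$ are those of the form
$\eps^{-1}\fa_\eps(u)$ relative to $\eps\|u\|_\eps^2$. Let $b^\pm$ be
the sum over $v$ of the forms~\eqref{eq:b} with $W^\pm\cdot\mathrm n$
in place of $\sigma$.

Cut $Y_\eps$ at the midpoints of the cylinders into truncated
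junctions. For $u\in H^1_0(Y_\eps)$ and $\psi\in\bigoplus_v\cB_v$,
write $u=\psi_v+w$ on each of them. Sums over these pieces are
understood in $\fa(w)$ and $\|w\|_\cE^2$. Put
\[
  [u]^2=|\psi|^2+\eps^{-1}\|w\|_\cE^2,\qquad
  f_u(s)=\langle u(s/\eps,\cdot),\phi\rangle,\qquad
  g_u(s)=\eps^{-1}w^\perp(s/\eps,\cdot).
\]
Here $L\eps<s<\ell_j-L\eps$; we continue $f_u$ by constants and $g_u$
by zero. Then
\begin{equation}\label{eq:apriori}
  \|f_u\|_{H^1}^2+\int\ft(g_u)\,ds\le C[u]^2,\qquad
  |f_u(v)-\psi_v^\infty|\le C\eps^{1/2}[u].
\end{equation}

\begin{lemma}\label{lem:expansion}
  Uniformly in $u$ and $\psi$, we have
  $\eps\|u\|_\eps^2=\|f_u\|^2+o(1)[u]^2$ and
  \[
    \eps^{-1}\fa_\eps(u)=\eps^{-1}\fa(w)+b^\pm(\psi)
    -\int f_u\,\ft\bigl((\bk\cdot y)\phi,g_u\bigr)ds+o(1)[u]^2 .
  \]
\end{lemma}
\begin{proof}
  The first formula holds because the cores, $\psi^\perp$ and $w^\perp$
  contribute $O(\eps)[u]^2$. By Green's formula, $\fa(\psi)$ and
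  $\fa(\psi,w)$ reduce to boundary terms at the midpoints, which
  contain the exponentially small factor $\bd_x\psi^\perp$. So it
  remains to expand $p=\fa_\eps-\fa$.

  On the cores the coefficients of $p$ are $O(\eps)$. On the cylinders
  we use~\eqref{eq:tube} with the rescaled curvature
  $\xi(x)=\eps\bk(\eps x)=O(\eps)$. Write $u=f\phi+u^\perp$ there.
  Since $\ft_\xi(\phi)=0$,
  \[
    p(u)=p_1(u)-2\int f\,\ft_\xi(\phi,u^\perp)\,dx,
    \qquad |p_1(u,u')|\le C\eps\|u\|_\cE\|u'\|_\cE .
  \]
  Thus $p_1(u)=p_1(\psi)+O(\eps^{3/2})[u]^2$. In the integral insert
  $u^\perp=\psi^\perp+w^\perp$. In the term with $\psi^\perp$ we may
  replace $f$ by $\psi^\infty$, with an error $O(\eps^{3/2})[u]^2$.
  Indeed $|f-\psi^\infty|\le C\sqrt x\,\|w\|_\cE$, and $\psi^\perp$
  decays exponentially. By~\eqref{eq:t} we obtain
  \[
    p(u)=p(\psi)-\eps\int f_u\,\ft\bigl((\bk\cdot y)\phi,g_u\bigr)ds
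    +O(\eps^{3/2})[u]^2 .
  \]

  On the core, $\eps^{-1}p(\psi)$ tends to the first variation
  $\int S:DW^\pm$. On an arm it tends, by dominated convergence, to
  \[
    \int_L^\infty\!\!\int_F(\gamma_j''(0)\cdot y)
    \bigl(|\bd_x\psi|^2-|\nabla_y\psi|^2+\nu\psi^2\bigr)dy\,dx .
  \]
  The inner integral decays exponentially by parity, and the integrand
  is again $S:DW$. Apply Rellich's identity to $X_v$ truncated at
  $x=l$. The terms on the cross sections $\{x=l\}$ tend to zero as
  $l\to\infty$, again by parity. Hence
  $\eps^{-1}p(\psi)\to b^\pm(\psi)$.
\end{proof}

\subsubsection*{Upper bound}
Let $\hat q-\lambda\|f\|^2$ be negative definite on a $k$-dimensional
subspace of $\cD$, $k\ge0$. By density we may assume that its functions
$f$ are constant near the ends of each edge. For small $\eta$ the form
stays negative when $\sum b_v$ is replaced by $b^-$. Choose
$N_v$-dimensional subspaces of $C_c^\infty(X_v)$ on which $\fa<0$, and
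let $\omega$ range over their direct sum. Choose $\tilde\bk$ smooth,
supported inside the edges and close to $\bk$ in $L^2$.

Let $u=\eps^{1/2}\omega+\psi$ on the cores, and on the cylinders
\[
  u=\eps^{1/2}\omega+f(\eps x)
    \bigl(1+\tfrac12\eps\,\tilde\bk(\eps x)\cdot y\bigr)\phi
    +\psi^\perp ,
\]
with $\psi^\perp$ cut off just before the midpoints. Then $[u]$ is
bounded, $f_u\to f$ uniformly, and $g_u$ tends weakly to
$\frac12f(\tilde\bk\cdot y)\phi$. By Lemma~\ref{lem:expansion}
and~\eqref{eq:t}, $\eps^{-1}\fa_\eps(u)-\lambda\eps\|u\|_\eps^2$ tends
to
\[
  \fa(\omega)+b^-(\psi)+\int\Bigl(f'^2+
  \bigl(\tfrac14|\tilde\bk|^2-\tfrac12\bk\cdot\tilde\bk-\lambda\bigr)
  f^2\Bigr)ds .
\]
This form is negative definite in $(\omega,f,\psi)$. Since
$M_\eps^-\subset M_\eps$, we get $E_{N+k}(\eps)<\lambda$ for small
$\eps$. For $k=0$ the number $\lambda$ is arbitrary, so
$E_N(\eps)\to-\infty$.

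\subsubsection*{Lower bound}
Let $\lambda<\mu_k$. The form $\hat q-\lambda\|f\|^2$ differs from the
norm $\|f\|_{H^1}^2+|\psi|^2$ on $\cD$ by a compact form. The elements
of its kernel with $f=0$ form a space of dimension $n_0$. A complement
of this space in the kernel, together with the negative subspace, is
negative definite for every larger value of $\lambda$, and so has
dimension at most $k-1$. Hence the form is coercive on a subspace
$\cD'\subset\cD$ defined by $m\le k-1+n_0$ continuous linear
functionals on $\bigoplus H^1\oplus\bigoplus\cB_v$. For small $\eta$
this remains true with $b^+$.

We work on $M_\eps^+$. Given $u$, let $\psi_v$ be its
$L^2(C_v)$-projection onto $\cB_v$. Impose $N+m$ linear conditions: $u$
is orthogonal to $\cE_-$ in each $L^2(C_v)$, and the $m$ functionals
vanish at $(f_u,\psi)$. We claim that, for small $\eps$,
\[
  \eps^{-1}\fa_\eps(u)-\lambda\eps\|u\|_\eps^2>0
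  \qquad\text{for all such }u\ne0 .
\]
This gives $E_{N+n_0+k}(\eps)>\lambda$ and finishes the proof.

Otherwise there are $\eps\to0$ and $u$ with $[u]=1$ for which the
expression is non-positive. By~\eqref{eq:apriori} we may assume that
$\psi$ converges, that $f_u\to f$ weakly in $H^1$ and uniformly, and
that $g_u\to g$ weakly. The limit $(f,\psi)$ lies in $\cD'$. By
Lemma~\ref{lem:coercive}, the part of $\fa(w)$ within distance
$\delta/\eps$ of the cores is non-negative. Dropping it, using weak
lower semicontinuity and letting $\delta\to0$, we get
\[
  \liminf\eps^{-1}\fa(w)\ge\int\bigl(f'^2+\ft(g)\bigr)ds .
\]
By~\eqref{eq:t},
\[
  \ft(g)-f\,\ft\bigl((\bk\cdot y)\phi,g\bigr)
  =\ft\bigl(g-\tfrac12f(\bk\cdot y)\phi\bigr)-\tfrac14\kappa^2f^2 .
\]
So Lemma~\ref{lem:expansion} yields
$q_0(f)+b^+(\psi)-\lambda\|f\|^2\le0$, whence $(f,\psi)=0$. Then
$\eps^{-1}\|w\|^2_\cE\to1$. The expression equals
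$\eps^{-1}\fa(w)+o(1)$, which is at least $c+o(1)$ by
Lemma~\ref{lem:coercive}. This is a contradiction. \qed

\section{Rough edges}\label{sec:rough}

If the curvature is unbounded, the $\eps$-neighbourhood of an edge is
not a tube. We compare it with tubes about a mollified curve. Smoothing
of the curvature is also used in~\cite{KS}, and the trial functions are
of the type used in~\cite{BMT}.

\begin{lemma}\label{lem:arc}
  \textup{(i)} Let $\gamma$ be a simple $H^2$ arc, let $f$ range over a
  finite-dimensional subspace of $C_c^\infty(0,\ell)$, and let
  $\eta>0$. There are linear maps $f\mapsto u\in H^1_0(\gamma^\eps)$,
  with $u$ supported within $\eps$ of $\gamma(\supp f)$ up to $o(1)$,
  such that $\|u\|^2=(1+o(1))\|f\|^2$ and
  $q_\eps(u)\le q_0(f)+\eta\|f\|^2$ for small $\eps$.

  \textup{(ii)} Let $\eps_i\to0$, and let $H^2$ arcs $\gamma_i$ of
  length $\ell$ converge in $C^1$ to a simple arc $\gamma$. Suppose
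  that $\kappa_i^2dx$ converges weakly to a finite measure $m$ on
  $[0,\ell]$. Let $U$ be continuous near $\gamma$, and let $\Omega_i$
  be $\gamma_i^{\eps_i}$ without fixed closed balls about the end
  points of $\gamma$. Then the lower limit of the $k$-th Dirichlet
  eigenvalue of $q_{\eps_i}+U$ on $\Omega_i$ is at least the $k$-th
  eigenvalue of
  \[
    \int\bigl(f'^2+U(\gamma)f^2\bigr)dx-\frac14\int f^2\,dm,
    \qquad f\in H^1_0(0,\ell).
  \]
\end{lemma}
\begin{proof}
  We drop the index $i$. Let $\gamma_*$ be the mollification of the arc
  with an even non-negative kernel $J$ supported in
  $[-\delta,\delta]$, where $\delta=A\eps^2$. Let $\bar\kappa(x)$ be
  the mean of $\kappa$ over $[x-2\delta,x+2\delta]$, and let $\kappa_*$
  be the curvature of $\gamma_*$. Then $|\gamma_*'|\to1$ uniformly, and
  \begin{equation}\label{eq:moll}
    |\gamma_*-\gamma|\le C\delta^2\bar\kappa,\quad
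    \kappa_*\le(1+o(1))J*\kappa\le C\bar\kappa,\quad
    \bar\kappa\le C\delta^{-1/2}
      \|\kappa\|_{L^2(x-2\delta,x+2\delta)} .
  \end{equation}

  (i) Take $A=1$. For a fixed arc the last norm tends to zero
  uniformly. So $\eps\kappa_*=o(1)$, and $\gamma^\eps$ contains the
  tube about $\gamma_*$ of a radius $r=\eps-o(\eps^3)$. Note that
  $\nu/r^2-\nu/\eps^2\to0$. In normal coordinates along $\gamma_*$ put
  \[
    u=r^{-(d-1)/2}f(x)\bigl(1+\tfrac12\tilde\bk(x)\cdot y\bigr)\phi(y/r)
  \]
  with $\tilde\bk$ smooth. The curvature vector of $\gamma_*$ tends to
  $\bk$ in $L^2$. By~\eqref{eq:tube} and~\eqref{eq:t}, $q_\eps(u)$
  tends to
  $\int f'^2+(\frac14|\tilde\bk|^2-\frac12\bk\cdot\tilde\bk)f^2$. Now
  choose $\tilde\bk$ close to $\bk$ in $L^2$.

  (ii) Take $A$ large. By~\eqref{eq:moll}, $\eps\kappa_*\le CA^{-1/2}$
  and $|\gamma_*-\gamma|\le CA^{3/2}\eps^3$. Normal coordinates along
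  $\gamma_*$ are therefore available for $|y|<2\eps$, and their
  Jacobian satisfies $|h-1|\le\eta:=CA^{-1/2}$.

  Suppose that the point $(x,y)$ is within $\eps$ of $\gamma(x')$. Then
  \[
    |y|^2+\tfrac12(x-x')^2\le
    \bigl(\eps+|\gamma_*(x')-\gamma(x')|\bigr)^2 .
  \]
  If $|y|\ge\eps$, this forces $|x-x'|\le CA^{3/4}\eps^2\le\delta$. So
  the slice of $\Omega_i$ at $x$ lies in the ball of radius
  $\eps+C\delta^2\bar\kappa(x)\le r$, where $r=\eps+CA^{3/2}\eps^3$.

  On a slice put $\tilde u=h^{1/2}u$. Since $h$ is affine in $y$,
  \[
    \int h|\nabla_yu|^2dy=\int\Bigl(|\nabla_y\tilde u|^2
       -\frac{|\nabla_yh|^2}{4h^2}\tilde u^2\Bigr)dy .
  \]
  Write $\|\cdot\|$ for the $L^2$ norm on the slice. The transversal
  part of $q_\eps(u)$ is thus at least
  \[
    -\bigl(\tfrac14(1+C\eta)\kappa_*^2+CA^2\eps\bar\kappa\bigr)\|u\|^2 .
  \]
  By the spectral gap of the ball of radius $r$, it is also at least
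  \[
    c\eps^{-2}\|u^\perp\|^2-(C_A+C\kappa_*^2)\|u\|^2 ,
  \]
  where $u^\perp$ is orthogonal to $\phi(\cdot/r)$. Combine these
  bounds with the weights $1-\eps$ and $\eps$. Since
  $(J*\kappa)^2\le J*\kappa^2$, we obtain
  \[
    q_\eps(u)\ge\int\bigl((1-C\eta)\|\bd_xu\|^2-V_i\|u\|^2
       +c\eps^{-1}\|u^\perp\|^2\bigr)dx ,
  \]
  where $V_i\ge0$ and $V_i\,dx\to\frac14(1+C\eta)m$ weakly on compact
  subintervals. The right-hand side is the direct sum of a form for the
  coefficient of $\phi(\cdot/r)$ and a form for $u^\perp$. The lower
  bound of the second tends to $+\infty$. The eigenvalues of the first
  converge, because $H^1_0(0,\ell)$ embeds compactly into
  $C[0,\ell]$. The mass and the term with $U$ are distorted by at most
  $C\eta+o(1)$ times the mass. Let $A\to\infty$.
\end{proof}

We now prove Theorem~\ref{thm:rough}.

\subsubsection*{Upper bound}
Use rescaled $N_v$-dimensional subspaces of $C_c^\infty(X_v)$ on which
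$\fa<0$, together with the functions of Lemma~\ref{lem:arc}(i). For
small $\eps$ the two kinds of functions have disjoint supports in
$M_\eps$. The min-max principle gives the bound.

\subsubsection*{Lower bound}
Let $\varrho$ be the distance to the set of vertices. Fix
$\theta'\in(\theta,1)$ and put $c_0=(1-\theta')/8$. We first show that
for each $H>1$ there are $R_1,\delta_1>0$ such that
\begin{equation}\label{eq:shell}
  q_\eps(u)\ge c_0\int\frac{u^2}{\varrho^2}\qquad\text{for }
  u\in H^1_0(M_\eps\cap\{s<\varrho<Hs\}),\quad R_1\eps\le s\le\delta_1 .
\end{equation}
If not, the inequality fails along a sequence with $s\to0$ and
$\eps/s\to0$. In the shell the edges have disjoint neighbourhoods, so
we may consider one edge. Rescale its part $[s/2,2Hs]$ by $1/s$. The
rescaled arcs converge in $C^1$ to a segment. By the definition of
$\theta$ they have bounded bending energy, and any weak limit $m$ of
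$\kappa^2dx$ satisfies $\frac14\int f^2dm\le\theta'\int f'^2$. By
Hardy's inequality, the limit form in Lemma~\ref{lem:arc}(ii) with
$U=-c_0/|z|^2$ is positive definite. This is a contradiction.

Let $0<\eta<c_0/2$ be small, and take $H=H(\eta)$ large and
$\delta\le\delta_1$. There is a partition $\sum\chi_m^2=1$ by functions
of $\log\varrho$ with
\[
  \sum|\nabla\chi_m|^2\le\eta/(\eps^2+\varrho^2),
\]
such that the first is supported in $\{\varrho<HR_1\eps\}$, the last in
$\{\varrho>\delta\}$, and the others in shells as in~\eqref{eq:shell}
with $s\le\delta$. We have
$q_\eps(u)=\sum q_\eps(\chi_mu)-\int\sum|\nabla\chi_m|^2u^2$. So the
$E_k(\eps)$ are bounded below by the eigenvalues of the direct sum of
the Dirichlet forms $q_\eps-\eta/(\eps^2+\varrho^2)$ on these regions.

On the shells all eigenvalues exceed $c_0/(2H^2\delta^2)$, which is as
large as we wish.

Consider a region at a vertex. By~\eqref{eq:hardyX}, the form
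$\fa-\eta/(1+|z|^2)$ is coercive on $\cE_+$ if $\eta$ is small. So on
$X_v\cap B(0,HR_1+1)$ its Dirichlet eigenvalue with index
$N_v+\dim\cB_v+1$ is positive. By (J), weak $H^1$ limits of functions
in $H^1_0(X_{v,\eps}\cap B(0,HR_1))$ vanish outside $\overline{X_v}$,
and hence lie in $H^1_0(X_v\cap B(0,HR_1+1))$. By compactness, the
eigenvalue with the same index on $X_{v,\eps}\cap B(0,HR_1)$ stays
bounded below by a positive number. Undoing the scaling, all but $N+n$
eigenvalues from the vertex regions tend to $+\infty$.

On $\{\varrho>\delta\}$ we apply Lemma~\ref{lem:arc}(ii) to the
truncated edges. In the limit, the $k$-th eigenvalue is at least that
of $q_0(f)-\eta\int f^2/\varrho^2$ on $\bigoplus_jH^1_0(0,\ell_j)$.
Since $\theta<1$, Hardy's inequality gives
$\int f^2/\varrho^2\le C(q_0(f)+C\|f\|^2)$. So this eigenvalue tends to
$\muD_k$ as $\eta\to0$. \qed

\section{Necessity of the graph structure}\label{sec:converse}

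Until Proposition~\ref{prp:stable} we scale so that $\eps=1$. For a
continuum $A$ put
\[
  r=\dist(\cdot,A),\qquad\rho=r^2/2,\qquad u_A=\Phi(r)\in H^1_0(A^1),
\]
with $\Phi$ extended by zero. Then $\fa(u_A)=\int e(r)$, where
$e=\Phi'^2-\nu\Phi^2$ on $[0,1]$ and $e=0$ beyond. Let $e_*$ be the
value of $\fa(u_A)$ when $A$ is a point.

\subsubsection*{A trial function for an arbitrary continuum}
The parametrisation in the next proof is the one behind Hotelling's
tube inequality, see~\cite{JS}. Related properties of parallel volumes
are discussed in~\cite{FM}.

\begin{lemma}\label{lem:energy}
  Every continuum satisfies $\fa(u_A)\le e_*$.
\end{lemma}
\begin{proof}
  We claim that $m(t)=t^{1-d}(|A^t|-|B(0,t)|)$ is non-increasing. For
  $t>0$ the volume $|A^t|$ is continuous in the Hausdorff metric. So it
  suffices to treat sets built from a point by successively attaching
  segments. Attach $\{p+s\tau:0\le s\le l\}$, $|\tau|=1$, at $p\in A$.
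  The points $p+s\tau+t\omega$ with $0<s<l$, $|\omega|=1$ and
  $\omega\cdot\tau>0$ parametrise the $t$-neighbourhood of the segment
  outside $B(p,t)$. Hence $m(t)$ increases by
  \[
    \int_0^l\!\int_{|\omega|=1}(\omega\cdot\tau)_+\,
    \mathbf 1\bigl[B(p+s\tau+t\omega,t)\cap A=\emptyset\bigr]
    \,d\omega\,ds .
  \]
  These balls grow with $t$, which proves the claim.

  The equation for $\Phi$ gives
  $e'=-2\Phi\Phi'(2\nu-(d-2)w)$ with $w=-\Phi'/(t\Phi)$. By the product
  formula for Bessel functions, $w=\sum_i2\nu/(j_i^2-\nu t^2)$ is
  increasing, and $w(0)=\nu/(d-1)$. So for some $t_0\in(0,1]$ we have
  $e'\ge0$ on $(0,t_0)$ and $e'\le0$ on $(t_0,1)$. Moreover
  $\int_0^1e\,t^{d-2}dt=0$, whence
  $\int_0^1e'\,t^{d-1}dt=e(1)>0$. Since
  $\int e(r)=e(1)|A^1|-\int_0^1e'(t)|A^t|\,dt$, we obtain
  \[
    \fa(u_A)-e_*=e(1)m(1)-\int_0^1e'\,t^{d-1}m\,dt
    \le e(1)\bigl(m(1)-m(t_0)\bigr)\le0 .\qedhere
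  \]
\end{proof}

\subsubsection*{The defect}
Let $0\le\lambda\le1$. We call $A$ \emph{stable} if
$\fa+\lambda\|\cdot\|^2\ge0$ on $H^1_0(A^1)$. For $p\in A$ define the
\emph{defect}
\[
  \delta(p)=\|\Delta\rho-(d-1)\|_{H^{-1}(B(p,1/2))} .
\]
It is bounded by a constant, and it vanishes for a line. (The squared
distance detects curvature in a similar way in~\cite{AS}.) We call $p$
\emph{$\eta$-flat} if $|r-\dist(\cdot,l)|\le\eta$ on $B(p,1/2)$ for
some line $l$ through $p$.

\begin{lemma}\label{lem:defect}
  \textup{(i)} Let $A$ be stable, $u=u_A$, and $f$ Lipschitz. If the
  balls $B_i=B(p_i,1/2)$, $p_i\in A$, have bounded overlap, then
  \[
    \sum_if(p_i)^2\delta(p_i)^2\le
    C\Bigl(\fa(fu)+2\lambda\|fu\|^2+\sum_i\Lip(f|_{B_i})^2\Bigr).
  \]
  \textup{(ii)} For each $\eta>0$ there is $\delta_0>0$ such that
  $\delta(p)\le\delta_0$ implies that $p$ is $\eta$-flat.
\end{lemma}
\begin{proof}
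  (i) On $B_i$ we have $u=G(\rho)$, where $G$ is smooth, $G'<0$ and
  $2\rho G''+(d-1)G'+\nu G=0$. Since $|\nabla\rho|^2=2\rho$,
  \[
    \fa\bigl(u,\chi/G'(\rho)\bigr)=
    \int\bigl(\nabla\rho\cdot\nabla\chi+(d-1)\chi\bigr),
    \qquad\chi\in H^1_0(B_i).
  \]
  So there are $\chi_i\in H^1_0(B_i)$ with $\|\chi_i\|_{H^1}\le C$ and
  $\fa(u,\chi_i)=\delta(p_i)$. Let $D^2$ be the left-hand side in (i)
  and put $\chi=\sum f(p_i)\delta(p_i)\chi_i$. Then
  $\|\chi\|_{H^1}\le CD$ and
  \[
    \fa(fu,\chi)\ge D^2-CD\Bigl(\sum\Lip(f|_{B_i})^2\Bigr)^{1/2}.
  \]
  Apply the Cauchy--Schwarz inequality for the non-negative form
  $\fa+\lambda\|\cdot\|^2$ to $fu$ and $\chi$.

  (ii) By compactness it suffices to consider a closed set containing
  $p=0$ with $\Delta\rho=d-1$ in $B(0,1/2)$. Then $\rho$ is analytic.
  Because $|\nabla\rho|^2=2\rho$, its Hessian at $0$ is a projection,
  of rank $d-1$. In suitable coordinates $(x,y)\in\R\times\R^{d-1}$ we
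  have $\rho=|y|^2/2+w$, where $w=O(|z|^3)$ is harmonic and
  \begin{equation}\label{eq:eikonal}
    w-y\cdot\nabla_yw=\tfrac12|\nabla w|^2 .
  \end{equation}
  If $w\ne0$, its lowest Taylor term is therefore $x^i\,\xi\cdot y$
  with $i\ge2$ and $\xi\ne0$. This is not harmonic. Hence $w=0$.
\end{proof}

\subsubsection*{Chains}
Let $\eta>0$ be small, and let $c\colon[0,l]\to\R^d$ be a unit speed
curve with $|c''|+|c'''|\le\eta$. Normal coordinates along $c$ define
an immersion $\Psi$ of $T=[0,l]\times\{|y|<100\}$. We give $T$ the
pulled-back flat metric. A \emph{chain of length $l$} in $A$ is such a
curve together with a continuum $\tilde A\subset T\cap\{|y|\le\eta\}$
which meets both end faces and satisfies $\Psi(\tilde A)\subset A$.

We do not require $\Psi$ to be injective. If $A$ is stable, the ground
state of $A^1$ pulls back to a positive supersolution, so $\tilde A$ is
stable in $T$. The proofs of Lemmas~\ref{lem:energy}
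and~\ref{lem:defect} are local, so they apply in $T$ away from the end
faces.

Choose $p_i\in\tilde A$ in the slices $x=x_i=i/100$. Let $\beta_i$ be
the least number such that $\tilde A\cap\{|x-x_i|\le10\}$ lies within
$\beta_i$ of a line; these are the flatness numbers of~\cite{Jo}.
Define $\beta_i'$ in the same way with $1/20$ in place of $10$. Let
$\beta(x)=\beta_i$ for the nearest $x_i$. We have $\beta_i\le C\eta$.
Since $\tilde A$ is connected, it meets each hyperplane perpendicular
to the optimal line for $|x-x_i|\le9$. So that part of the line is also
within $\beta_i$ of $\tilde A$.

\begin{lemma}\label{lem:chain}
  If $\eta$ is small enough and $A$ is stable, then every chain
  satisfies
  \[
    \int g^2\beta^2\,dx\le C\int(g'^2+\lambda g^2)\,dx
  \]
  for all Lipschitz functions $g\ge0$ supported in $[50,l-50]$.
\end{lemma}
\begin{proof}
  \emph{Step 1: cutting off.} Let $u=u_{\tilde A}$. Fix a smooth
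  non-decreasing $\zeta$ with $\zeta=0$ for $x\le-\frac12$ and
  $\zeta=1$ for $x\ge\frac12$. For $s<t$ put
  $\zeta_{st}=\zeta(x-s)-\zeta(x-t)$. We claim that
  \begin{equation}\label{eq:cut}
    \fa(u,\zeta_{st}u)\le C\bigl(\beta(s)+\beta(t)\bigr).
  \end{equation}
  Let $A'$ be the union of $\tilde A\cap\{s-3\le x\le t+3\}$ and the
  convex hulls of its two end slices. Each component of the first set
  meets an end slice, and some component meets both. So $A'$ is a
  continuum. The function $u'=u_{A'}$ equals $u$ on
  $\supp\zeta_{st}$. Hence Lemma~\ref{lem:energy} gives
  \[
    \fa(u,\zeta_{st}u)\le e_*-\fa\bigl(u',(1-\zeta(x-s))u'\bigr)
       -\fa\bigl(u',\zeta(x-t)u'\bigr).
  \]
  Each of the last two terms has the form
  $\int\chi\,e(r')-\frac12\int u'^2\Delta\chi$, with
  $r'=\dist(\cdot,A')$. On the relevant region $r'$ is within
  $C\beta(s)$, respectively $C\beta(t)$, of the distance to a
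  half-line. The function $e$ is Lipschitz apart from its jump at $1$,
  so replacing $A'$ by the half-line causes an error of the same order.
  For the half-line the term equals $e_*/2$: the cylinder contributes
  zero, and the half-ball contributes $e_*/2$. This
  proves~\eqref{eq:cut}.

  Put $f=(g^2*\zeta')^{1/2}$. Then $f'^2\le g'^2*\zeta'$, and
  $|f-g|^2(x)\le C\int_{x-1}^{x+1}g'^2$. Write $g^2$ as the integral of
  the indicator functions of its superlevel sets, and
  apply~\eqref{eq:cut} to their components. Since
  $\fa(fu)=\fa(u,f^2u)+\int|\nabla f|^2u^2$, the coarea formula gives
  \begin{equation}\label{eq:cutoff}
    \fa(fu)\le C\int\bigl(g'^2+|gg'|\beta\bigr)dx .
  \end{equation}
  By Lemma~\ref{lem:defect}(i),
  \begin{equation}\label{eq:defects}
    \sum g(x_i)^2\delta(p_i)^2\le
    C\int\bigl(g'^2+\lambda g^2+|gg'|\beta\bigr)dx .
  \end{equation}

  \emph{Step 2: improving the flatness.} For each $\alpha>0$ there are
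  $\eta$ and $C_\alpha$ such that
  \begin{equation}\label{eq:improve}
    \beta_i'\le\alpha\beta_i+C_\alpha\delta(p_i).
  \end{equation}
  Otherwise there is a sequence with $\beta\to0$, $\delta/\beta\to0$
  and $\beta'>\alpha\beta$. Take Cartesian coordinates in which the
  optimal line is $\{y=0\}$ and the point $p_i$ has $x=0$. The
  functions $w=(\rho-|y|^2/2)/\beta$ are bounded on $B(p_i,1/2)$, and
  $\Delta w\to0$ in $H^{-1}$. So a subsequence converges in
  $H^1(B(0,1/4))$ to a harmonic function $w_0$. As
  in~\eqref{eq:eikonal},
  $w-y\cdot\nabla_yw=\frac12\beta|\nabla w|^2$. Hence
  $w_0=y\cdot\nabla_yw_0$, and so $w_0=(\xi_0+\xi_1x)\cdot y$.

  Let $(x_0,\beta\xi)\in\tilde A$ with $|x_0|\le1/10$, so that
  $|\xi|\le1$. From $\rho(x_0,y)\le|y-\beta\xi|^2/2$ we get
  $w(x_0,y)\le-\xi\cdot y+\beta/2$. The traces of $w$ on the discs
  $\{x=x_0,\,|y|<1/10\}$ converge in $L^2$, uniformly in $x_0$. So the
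  positive part of $(\xi_0+\xi_1x_0+\xi)\cdot y$ tends to zero, that
  is, $\xi=-\xi_0-\xi_1x_0+o(1)$ uniformly. Thus $\beta'=o(\beta)$, a
  contradiction.

  \emph{Step 3.} Comparing the lines on overlapping windows gives
  $\beta_i\le C\sum_{|j-i|\le1100}\beta_j'$. As the $\beta_j$ are
  bounded, \eqref{eq:improve} and~\eqref{eq:defects} imply
  \[
    \int g^2\beta^2\le C\alpha^2\int g^2\beta^2
      +C_\alpha'\int\bigl(g'^2+\lambda g^2+|gg'|\beta\bigr).
  \]
  Choose $\alpha$ small and absorb the terms containing $\beta$.
\end{proof}

We return to the original scale.

\begin{proposition}\label{prp:stable}
  Let $K$ be a continuum with more than one point, and suppose that
  $\lambda_1(K^\eps)\ge\nu/\eps^2-\Lambda$ along a sequence $\eps\to0$,
  where $\Lambda\ge1$.
  \begin{enumerate}
  \item[(i)] If $\diam K\le c\Lambda^{-1/2}$, then $K$ has finite
    length.
  \item[(ii)] If $K$ is a Jordan arc, then its interior is a curve of
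    class $H^2_\loc$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Both parts reduce to $\diam K\le c\Lambda^{-1/2}$. The set
  $A=K/\eps$ is stable with $\lambda=\Lambda\eps^2$. Its diameter $D$
  satisfies $\lambda^{1/2}D\le c$.

  \emph{Every chain has length at most $CD$.} The polygon through the
  points $p_i$ turns by an angle at most $C\beta_i$ at $p_i$. By
  Lemma~\ref{lem:chain}, its total turning over the middle third of a
  long chain is at most $C(1+\lambda^{1/2}l)$. Summation by parts shows
  that a polygon in a set of diameter $D$ has length at most $D$ times
  two plus its total turning. So $l\le CD(1+\lambda^{1/2}l)$, and
  $l\le CD$ if $c$ is small.

  \emph{Proof of \textup{(i)}.} Let $\eta'$ be much smaller than
  $\eta$. Pick any $z_1\in A$, an end point if $A$ is an arc. Let
  $z_2,\dots,z_m$ be a maximal $1$-separated family of points of $A$
  which are not $\eta'$-flat. Lemmas~\ref{lem:energy}
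  and~\ref{lem:defect} with $f=1$ give $m\le C(1+\lambda|A^1|)$.

  Outside the balls $B(z_i,1)$ all points of $A$ are flat. There we
  carry out one step of Reifenberg's construction~\cite{Re}. Take a
  maximal $\frac1{100}$-separated subset of $A$, join each of its
  points to the nearest one on either side, and round off the corners.
  Outside $\bigcup_iB(z_i,2)$ this gives disjoint simple curves with
  $|c''|+|c'''|\le\eta$ whose $\eta$-tubes cover $A$. The set $A$ can
  leave such a tube only through its ends. None of the curves is
  closed, because $A$ is connected and contains $z_1$. Each ends at one
  of the balls, so there are at most $Cm$ of them. The tube about each
  curve contains a subcontinuum of $A$ which joins its middle to one of
  its ends. This is a chain, so each curve has length at most $CD$.
  Therefore
  \[
    |A^1|\le CmD\le CD(1+\lambda|A^1|).
  \]
  As $\lambda D$ is small, we get $|A^1|\le CD$ and $m\le C$. So $K$
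  can be covered by $C/\eps$ balls of radius $\eps$, which proves (i).

  \emph{Proof of \textup{(ii)}.} Along a subsequence the points
  $\eps z_i$ converge to the points of a finite set $Z$. Let $K'$ be a
  subarc of $K\setminus Z$. For small $\eps$, the set $K'/\eps$ lies in
  one of the tubes and is a chain, of length comparable to $1/\eps$.
  Apply Lemma~\ref{lem:chain} with $g$ a fixed function of $\eps x$.
  The sum of the squared turning angles is then $O(\eps)$ away from the
  ends. So the rescaled polygons subconverge to a unit speed curve with
  image $K'$, of class $H^2_\loc$ in the interior. This curve is
  locally injective and takes values in an arc, so it parametrises
  $K'$. Hence $K\setminus Z$ is of class $H^2_\loc$.

  Suppose that $p\in Z$ is an interior point of $K$. Choose closed
  subarcs $J_\pm\subset K\setminus Z$ in the interior of $K$, on either
  side of $p$. After rescaling they are chains with
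  $\int\beta^2dx\le C\eps$, since they are of class $H^2$. For small
  $\eps$ no other part of $A$ comes near their middle thirds. Let $g$
  equal $1$ between these middle thirds, decrease linearly to $0$
  across them, and vanish beyond. Step~1 in the proof of
  Lemma~\ref{lem:chain} uses only connectedness and the geometry near
  the two cuts. So~\eqref{eq:cutoff} holds for the corresponding
  function $f$ on $A^1$, and it gives $\fa(fu_A)\le C\eps$. Also
  $\lambda\|fu_A\|^2\le C\lambda D\le C\eps$. By
  Lemma~\ref{lem:defect}, all points of $A$ between $J_-/\eps$ and
  $J_+/\eps$ have defect $O(\eps^{1/2})$ and are flat. This contradicts
  $p\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
  We may take $\Lambda\ge1$. By a diagonal argument there is a sequence
  $\eps\to0$ such that, for each ball $B$ with rational centre and
  radius, the inequality $\lambda_1(K^\eps\cap B)\ge\nu/\eps^2-\Lambda$
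  eventually holds or eventually fails. Let $\Sigma$ be the set of
  points of $K$ lying in no ball for which it holds.
  By~\eqref{eq:hyp} it cannot fail for $k$ disjoint balls, so $\Sigma$
  has at most $k-1$ points.

  Proposition~\ref{prp:stable} applies to all small continua near a
  point of $K\setminus\Sigma$. Thus every arc in $K\setminus\Sigma$ is
  of class $H^2_\loc$ in its interior. In particular
  $K\setminus\Sigma$ contains no triod, since three unit vectors cannot
  be pairwise opposite. A continuum of finite length is locally
  connected~\cite[Section~3.2]{F}. A non-degenerate locally connected
  continuum without triods is an arc or a simple closed
  curve~\cite[Chapter~VIII]{N}. So all these small continua are points,
  arcs or simple closed curves.

  \emph{There is a number $H$ such that no ball of radius $s\le1$
  contains $H$ disjoint $H^2$ arcs of $K$ of length $s/4$.} Each such
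  arc contains $k$ disjoint subarcs of length $s/(8k)$.
  By~\eqref{eq:hyp} and Lemma~\ref{lem:arc}(i), $q_0\ge-\Lambda$ on one
  of them. On its middle third we then have $\int\kappa^2\le C/s$.
  After rescaling by $1/s$, these pieces lie in a fixed compact subset
  of $C^1$. If there were no such $H$, we could therefore find pairs of
  disjoint pieces whose rescaled $C^1$ distance tends to zero. Let
  $\eps=o(s)$ be the distance from the midpoint of one piece to the
  other piece. Blowing up by $1/\eps$ gives in the limit two parallel
  lines at distance one. Their $1$-neighbourhood is a cylinder whose
  cross section has lowest eigenvalue less than $\nu$. Hence
  $\lambda_k(K^\eps)\le(\nu-c)/\eps^2$ along this sequence,
  contradicting~\eqref{eq:hyp}. The same blow-up excludes two $C^1$
  edges with the same tangent at a vertex.

  Let $p\in K\setminus\Sigma$ and let $s$ be small. Each component of
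  $K\cap\overline B(p,s)$ which meets $B(p,s/2)$ reaches the boundary
  sphere, and so contains an $H^2$ arc of length $s/4$. There are thus
  finitely many, and the component of $p$ is a neighbourhood of $p$ in
  $K$. So $K\setminus\Sigma$ is a one-dimensional manifold with
  boundary. If $\Sigma=\emptyset$, it is an arc or a closed curve.
  Otherwise each component accumulates at $\Sigma$, because $K$ is
  connected. Fewer than $H$ components accumulate at any one point, and
  each non-compact end converges to a point of $\Sigma$. Hence $K$ is a
  finite graph.

  Finally, by Lemma~\ref{lem:arc}(i) there are no $k$ disjointly
  supported test functions with $q_0(f)<-\Lambda\|f\|^2$. So
  $q_0\ge-\Lambda$ near each end of each edge, and a partition of unity
  shows that $q_0$ is bounded below. An edge of infinite length would
  contain subarcs of length one with bounded bending energy and
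  arbitrarily small diameter, which is impossible.
\end{proof}

\section{Examples}\label{sec:examples}

Consider first the metric neighbourhood at a vertex of degree one. Here
$X_v$ lies in a full cylinder, so $\fa(u)\ge\int|\bd_xu|^2$. It follows
that $N_v=0$ and $\cB_v=0$.

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
  Necessity follows by applying Proposition~\ref{prp:stable}(ii) and
  Lemma~\ref{lem:arc}(i) to compact subarcs of the open edges.
  Conversely, let $q_0$ be bounded below. As in the last proof, the
  edges have finite length. Let $K_\delta$ be the union of the disjoint
  arcs $\gamma_j([\delta,\ell_j-\delta])$. By Theorem~\ref{thm:rough},
  the shifted eigenvalues of $K_\delta^\eps$ tend to the Dirichlet
  eigenvalues of $q_0$ on $K_\delta$. These tend to $\muD_k$ as
  $\delta\to0$. The set $M_0$ has measure zero. So, as $t\to0$, the
  eigenvalues of $K_\delta^\eps\cup M_0^t$ tend to limits between those
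  of $K_\delta^{\eps+\eps^4}$ and $K_\delta^\eps$. Take
  $M_\eps=K_\delta^\eps\cup M_0^t$, with $\delta(\eps)\to0$ slowly and
  $t(\eps)\to0$ fast.
\end{proof}

\subsubsection*{Curvature changes the vertex condition}
Make a shallow smooth dent in the upper wall of the strip
$\R\times(-1,1)$. Then $\fa$ is positive definite on $\cE$. Elsewhere
on the upper wall let a smooth bump grow until this first fails. The
resulting junction $X$ has $N_v=0$, and $\cB_v$ is spanned by a
function $\psi>0$, so $\psi_j^\infty>0$ on both arms.

The function $\psi$ is not even in $y$ on either arm. Otherwise it
would be even by analytic continuation, whereas it vanishes on the dent
and not on the mirror image of the dent. The expansion in transversal
modes therefore shows that
\[
  m(x)=|\bd_y\psi(x,1)|^2-|\bd_y\psi(x,-1)|^2
\]
has a fixed non-zero sign for large $x$.

Let two edges meet at $v$ with opposite tangents. Let the first have
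signed curvature $\kappa(0)$ at $v$, and let the second be straight.
Take $M_\eps$ equal to $v+\eps X$ in $B(v,R\eps)$ and to $M_0^\eps$
outside, with $R$ large. Then
\[
  b_v(\psi)=-\frac{\kappa(0)}2\int_{\sqrt{R^2-1}}^\infty x^2m(x)\,dx .
\]
So the limit is a weighted $\delta$-coupling whose strength is a
non-zero multiple of $\kappa(0)$.

Now let the signed curvature be $\pm1$ on alternate intervals
$(s_{i+1},s_i)$, where $s_{i+1}/s_i\to0$. The proof of
Theorem~\ref{thm:curved} applies along $\eps_i=(s_is_{i+1})^{1/2}$,
separately for even and for odd $i$, and gives two different limits of
$E_1$. Hence bounded curvature alone does not imply convergence at a
resonant vertex.

\subsubsection*{Infinite bending energy}
Let a short plane arc have signed curvature $(-1)^ic/x$ on
$(\frac1{i+1},\frac1i)$. Its tangent angle converges as $x\to0$, so the
arc is $C^1$. We have $\int\kappa^2=\infty$ and $\theta=c^2$. For $c<1$
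the shifted eigenvalues of its $\eps$-neighbourhood converge to the
Dirichlet eigenvalues of $-d^2/dx^2-c^2/(4x^2)$. For $c>1$ they all
tend to $-\infty$. The same curvature may be put on the edges at any
non-resonant vertex.

\subsubsection*{The critical Hardy constant}
We construct a plane $C^1$ arc with $q_0\ge0$ whose metric
neighbourhood satisfies $\liminf E_1(\eps)=-\infty$. So the condition
$\theta<1$ in Theorem~\ref{thm:rough} cannot be replaced by
semiboundedness of $q_0$.

Choose a narrow bump $\kappa_i\in C_c^\infty(0,\infty)$ with
$\int|\kappa_i|\le2^{-i}$, and adjust its height so that the solution
of $g''+\kappa_i^2g/4=0$, $g(0)=0$, $g'(0)=1$ is positive and
eventually constant. Consider the half-infinite curve with curvature
$\kappa_i$, starting at the origin. The function
\[
  \eps^{-1/2}g(x)\bigl(1+\tfrac12\kappa_i(x)y\bigr)\phi(y/\eps),
  \qquad x>0,
\]
cut off sufficiently far out, has $q_\eps=O(\eps^2)$, since the terms
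of first order are odd in $y$. Add $t\eps^{1/2}w(z/\eps)$, where
$0\le w\in C_c^\infty(B(0,1))$ and $w(0)>0$. This changes $q_\eps$ by
\[
  \eps\Bigl(t^2\fa(w)-2t\int w(0,y)\phi(y)\,dy\Bigr),
\]
which is negative of order $\eps$ for small $t>0$. So for some $\eps_i$
there is a test function with $q_{\eps_i}<0$ and compact support in the
$\eps_i$-neighbourhood of the curve. This persists when $\kappa_i$ is
multiplied by a factor slightly less than one. After that change,
\[
  \tfrac14\int\kappa_i^2f^2\le\theta_i\int f'^2
  \quad\text{on }C_c^\infty(0,\infty),\qquad\theta_i<1 .
\]

Take the arc of length one with signed curvature
$\sum_is_i^{-1}\kappa_i(x/s_i)$, where $s_i\to0$ sufficiently fast. A
logarithmic partition of unity between the scales and Hardy's
inequality give $q_0\ge0$. Up to a rigid motion, the $i$-th test
function rescaled by $s_i$ is supported in the
$s_i\eps_i$-neighbourhood of the arc. Its Rayleigh quotient is a fixed
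negative multiple of $s_i^{-2}$. Choosing $s_i$ small enough, we obtain
$E_1(s_i\eps_i)\le-i$.

\end{document}
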